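\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\NM}{\mathbb{N}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pscal}[2]{\langle#1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{Undecidable spectral problems\\ for two-body boson Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{footnotesize}
  \noindent\textbf{MS Classification:} 81Q10, 81Q20, 81V73, 03D35,
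  11U05, 82B20.
\end{footnotesize}

\begin{abstract}
  We prove that no algorithm decides whether a quartic polynomial in
  creation and annihilation operators is bounded from below, and that
  no algorithm approximates its ground state energy. Degree four is
  optimal; the known results required degrees ten and eight
  respectively. Both statements hold for number conserving two-body
  Hamiltonians on a fixed number of modes, for which semiboundedness
  is shown to be $\Sigma^0_2$-complete. They follow from a
  universality theorem: the infimum of any polynomial over $\NM^k$ is,
  to within one unit, the ground state energy of such a system. As an
  application, the spectral gap problem is undecidable for permutation
  invariant spin systems with pair interactions on the complete graph.
\end{abstract}

\section{Introduction}

In classical mechanics, one can always find out whether a polynomial
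Hamiltonian with rational coefficients is bounded from below. This is
a question of elementary real algebra, and Tarski's procedure answers
it and computes the infimum.

In quantum mechanics the situation is different, because the actions
$a_j^*a_j$ take integer values. As Kieu observed~\cite{kieu}, the
spectrum of $f(a_1^*a_1,\dots,a_k^*a_k)$ is given by the values of the
polynomial $f$ on $\NM^k$, so that Hilbert's tenth problem becomes a
spectral problem. Chabaud, Joseph, Mehraban and Motamedi~\cite{CJMM}
deduced that estimating the ground state energy is undecidable for
Hamiltonians of degree $8$, and that boundedness from below is
undecidable in degree $10$.

The case of physical interest is degree $4$, which is that of pair
interactions. Here the substitution of number operators only reaches
integer quadratic programming, which lies in NP~\cite{DDM}. What was
known in degree $4$ is that semiboundedness is co-NP-hard~\cite{CJMM}
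and that the ground state energy is QMA-hard~\cite{WMN,CGW}.
Decidability was left open, and the dependence of these problems on
the degree and on the number of modes is among the questions listed
in~\cite{rudolph}.

From the point of view of analysis one could have hoped for a
criterion. For bosons with pair interactions the $N$-particle ground
state energy is of size $N^2$, and $1/N$ is a semiclassical parameter.
The leading term is given by mean-field theory~\cite{RW} and, at a
non-degenerate minimum, the next one by Bogoliubov's
approximation~\cite{LNSS}. A lower bound that is uniform in $N$ is an
inequality with a gain of two powers of the semiclassical parameter.
Inequalities of this strength were proved by H\"ormander~\cite{hormander}
under geometric hypotheses on the minimal set, and by Fefferman and
Phong~\cite{FP} for non-negative symbols.

\medskip

The purpose of this article is to show that there is no effective
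criterion in degree $4$, even when the number of particles is
conserved.

By a \emph{Hamiltonian on $d$ modes} we mean a symmetric operator $H$
on the Schwartz space of $\RM^d$ which is a polynomial in $x_j$ and
$\partial/\partial x_j$ with coefficients in $\QM(i)$. We put
\[
E(H)=\inf\{\pscal{\psi}{H\psi};\ \psi\in\mathscr{S}(\RM^d),\
\norm{\psi}=1\}\in[-\infty,\infty).
\]
We call $H$ \emph{even} if it contains only monomials of even degree.
It is then a polynomial with coefficients in $\QM(i)$ in the operators
$a_j=(x_j+\partial/\partial x_j)/\sqrt2$ and $a_j^*$. A \emph{two-body
Hamiltonian} is one of the form
\begin{equation}
  \label{equ:twobody}
  H=h_0+\sum h_{ij}\,a_i^*a_j+\sum h_{ijkl}\,a_i^*a_j^*a_ka_l .
\end{equation}
It preserves the finite dimensional spaces
$\HH_N=\ker(\sum a_j^*a_j-N)$, $N\in\NM=\{0,1,\dots\}$. If $E_N(H)$ is
its smallest eigenvalue on $\HH_N$, then $E(H)=\inf_NE_N(H)$.

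\vspace{1ex}
\noindent\textbf{Theorem }[theorems~\ref{theo:main}
and~\ref{theo:bounded}]\emph{%
  \begin{enumerate}
  \item From any $f\in\QM[\xi_1,\dots,\xi_k]$ one can compute a
    two-body Hamiltonian $H_f$ such that
    \[
    \inf_{\NM^k}f-1\ \leq\ E(H_f)=\lim_{N\to\infty}E_N(H_f)\ \leq\
    \inf_{\NM^k}f .
    \]
  \item There is an integer $d$ such that, for two-body Hamiltonians
    on $d$ modes, boundedness from below is undecidable, and in fact
    $\Sigma^0_2$-complete. Moreover no algorithm computes $E(H)$ to
    within $1/2$ for all non-negative $H$ in this class.
  \end{enumerate}}

In degree at most $3$ semiboundedness is decidable
(remark~\ref{rema:sharp}), so the threshold is exactly $4$.

Our second result concerns the spectral gap. Cubitt, P\'erez-Garc\'ia
and Wolf~\cite{CPW} proved that its existence is undecidable on the
square lattice. This was extended to chains in~\cite{BCLP} and to
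rotation invariant interactions in~\cite{CL}. These constructions use
the geometry of the lattice to lay out the tape of a Turing machine.
On the complete graph there is no geometry, and the Hamiltonian splits
into blocks whose size is polynomial in the number of sites.
Nevertheless we show in theorem~\ref{theo:gap} that the same dichotomy
is undecidable for
\begin{equation}
  \label{equ:complete}
  \mathbf{H}_N=\sum_{i=1}^N h^{(1)}_i+\sum_{1\leq i<j\leq N}h^{(2)}_{ij},
\end{equation}
with a fixed local dimension.

\medskip

The proofs are elementary. The main device is first order perturbation
theory in a strongly anisotropic scaling: on the lowest Landau level,
a quartic potential with coefficient $1$ acts as a quadratic function
of the angular momentum with a coefficient as large as we please. This
forces a real parameter to be extremely close to a lattice point. All
the arithmetic is then done on real parameters, where polynomial
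relations of any degree reduce to quadratic ones. Lowering the degree
by means of penalised auxiliary variables is the principle of the
perturbation gadgets of complexity theory~\cite{KKR}. The difficulty
here is that no finite penalty is large enough. The large parameters
have to be variables of the system, and the lower bounds must also
hold where these variables are small.

\paragraph{Structure of the article. ---}
Section~\ref{sec:landau} contains the estimate for the Landau level
(lemma~\ref{lemm:landau}). In section~\ref{sec:encoding} we use it to
encode a polynomial in an even quartic Hamiltonian
(theorem~\ref{theo:quartic}). In section~\ref{sec:number} we show that
the ground state energy of any even quartic Hamiltonian is also that
of a two-body Hamiltonian (theorem~\ref{theo:number}); this statement
does not depend on the preceding sections. The undecidability results
are derived in section~\ref{sec:undecidable}.

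\section{The quartic Landau oscillator}
\label{sec:landau}

We identify $\RM^2$ with $\CM$, with coordinate $w$. For real
parameters $M,\Omega,b$ let
\[
T(M,\Omega,b)=B^*B+(\abs{w}^2-b)^2,\qquad
B=2M\frac{\partial}{\partial\bar w}+\Omega w .
\]
This operator is non-negative for all values of the parameters.

Let $B_0=2\partial/\partial\bar w+w$ and $\Lambda=B_0^*B_0/4$. Since
$[B_0,B_0^*]=4$, the spectrum of $\Lambda$ is $\NM$. Its kernel, the
lowest Landau level, has the orthonormal basis
\[
\varphi_l=(\pi\, l!)^{-1/2}\,w^le^{-\abs{w}^2/2},\qquad l\in\NM .
\]
Write $t=\abs{w}^2$ and, for $g>0$ and $y\in\RM$, let
$\varepsilon(g,y)\geq0$ be the infimum of the quadratic form of
$g\Lambda+(t-y)^2$ on unit Schwartz functions. When $M\Omega>0$, the
dilation $w\mapsto\sqrt{\kappa}\,w$ with $\kappa=M/\Omega$ gives
\begin{equation}
  \label{equ:scaling}
  E\bigl(T(M,\Omega,b)\bigr)=\kappa^2\,
  \varepsilon\Bigl(\frac{4M\Omega}{\kappa^2},\frac b\kappa\Bigr).
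\end{equation}
Thus the energy scale $\kappa^2$ and the perturbation parameter $g$
can be chosen independently. We put
\[
\varepsilon_\infty(y)=\dist\bigl(y,\NM+\tfrac32\bigr)^2+y-\tfrac14 .
\]

\begin{lemm}
  \label{lemm:landau}
  There is an integer $C_*\geq1$ such that, for all $g>0$ and
  $y\in\RM$,
  \begin{gather}
    \label{equ:landau1}
    \varepsilon_\infty(y)-C_*(1+\abs{y})^3g^{-1/2}\leq\varepsilon(g,y)
    \leq\varepsilon_\infty(y),\\
    \label{equ:landau2}
    \varepsilon(g,0)\geq\min(1,g/C_*^2).
  \end{gather}
\end{lemm}

\begin{proof}
  Under the measure $\abs{\varphi_l}^2$ the variable $t$ has a Gamma
  distribution with mean $m=l+1$, variance $m$ and fourth central
  moment $3m^2+6m$. Hence
  \[
  \norm{(t-y)\varphi_l}^2=(m-y)^2+m=(l+\tfrac32-y)^2+y-\tfrac14 .
  \]
  The minimum over $l$ is $\varepsilon_\infty(y)$, which proves the
  upper bound. With $Y=1+\abs{y}$, the choice $l=0$ also gives
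  $\varepsilon_\infty(y)\leq2Y^2$.

  If $g\leq8Y^2$, the left-hand side of~\eqref{equ:landau1} is negative
  as soon as $C_*\geq6$. Suppose $g>8Y^2$. By rotation invariance it
  is enough to consider a unit vector $\psi$ of angular momentum
  $l\in\ZM$, and we may assume that its energy is at most $2Y^2$. Then
  $l\geq0$, for otherwise $\psi\perp\ker\Lambda$ and the energy is at
  least $g$. Write $\psi=\alpha\varphi_l+\chi$ with
  $\chi\perp\ker\Lambda$. We have $\norm{\chi}^2\leq2Y^2/g\leq1/4$, and
  \[
  \sqrt2\,Y\geq\abs{\pscal{(t-y)\varphi_l}{\psi}}\geq
  \tfrac{\sqrt3}2\abs{m-y}-\tfrac12\sqrt m .
  \]
  It follows that $m\leq7Y$, so that $\norm{(t-y)\varphi_l}^2$ and
  $\norm{(t-y)^2\varphi_l}$ are $O(Y^2)$. Therefore
  \[
  \norm{(t-y)\psi}^2\geq(1-\norm{\chi}^2)\norm{(t-y)\varphi_l}^2
  -2\norm{(t-y)^2\varphi_l}\,\norm{\chi}
  \geq\varepsilon_\infty(y)-O(Y^3g^{-1/2}),
  \]
  which proves~\eqref{equ:landau1}.

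  Since $\varepsilon_\infty(0)=2$, we get $\varepsilon(g,0)\geq1$ for
  $g\geq C_*^2$. For smaller $g$ we use
  $g\Lambda+t^2\geq(g/C_*^2)(C_*^2\Lambda+t^2)$.
\end{proof}

\begin{rema}
  Rescaling and then compressing the perturbation to an eigenspace of
  the quadratic part is the usual averaging method for eigenvalue
  clusters; see~\cite{weinstein}, and~\cite{CVN} for a version with two
  parameters at the bottom of a well. Only the first order is needed
  here, but with a remainder that is polynomial in $y$ on the whole
  line.
\end{rema}

\section{The quartic encoding}
\label{sec:encoding}

Let $k,\delta\geq1$ and let $f\in\QM[\xi_1,\dots,\xi_k]$ have degree at
most $\delta$. We write $f_*=\inf_{\NM^k}f$ and $f_0=f(0)$, so that
$f_0\geq f_*$. From now on all constants $C,C_0,C_1,\dots$ are positive
integers which can be computed from the data.

\begin{theo}
  \label{theo:quartic}
  One can compute from $f$ an even Hamiltonian $H$ of degree at most
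  $4$, whose number of modes depends only on $k$ and $\delta$, such
  that
  \[
  f_*-1\leq E(H)\leq f_* .
  \]
\end{theo}

We first build a family of operators whose coefficients are
polynomials of high degree in some parameters. We then make these
parameters into position variables.

\subsection{The model energy}

Let $\LL=(\NM+\frac32)^k$ and $F(\xi)=f(\xi_1-\frac32,\dots,
\xi_k-\frac32)$, so that $f_*=\inf_\LL F$. Let $L(\xi)$ be the maximum
of $\abs{\nabla F}$ on the box $\{\eta;\ \abs{\eta_i}\leq
\abs{\xi_i}+2\}$. This box contains $\xi$ and a nearest point of
$\LL$, hence
\begin{equation}
  \label{equ:lipschitz}
  F(\xi)\geq f_*-L(\xi)\dist(\xi,\LL).
\end{equation}
We fix a polynomial $\kappa(\xi)=C(1+\abs{\xi}^2)^\delta$ such that, on
$\RM^k$,
\begin{equation}
  \label{equ:kappa}
  \kappa\geq1+4kC_*+\sum\abs{\xi_i}+2(1+\abs{\xi})L+2\abs{F-f_0}.
\end{equation}
For $s>0$ and $\xi\in\RM^k$ we set $g=4s\kappa^{19}$ and
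\begin{multline}
  \label{equ:model}
  \EE(s,\xi)=\kappa^2\Bigl(\sum_{i=1}^k
  \bigl(\varepsilon(g,s\xi_i)-s\xi_i\bigr)+k\,\varepsilon(g,0)
  +\frac{7k}4(s^2-2s)\Bigr)\\
  +f_0+s\bigl(F(\xi)-f_0\bigr).
\end{multline}
The variable $s$ is needed to make the final Hamiltonian even. The
term $k\,\varepsilon(g,0)$ is there to keep $s$ close to $1$.

\begin{prop}
  \label{prop:model}
  We have $\EE(s,\xi)\geq f_*-\frac12$ for all $s>0$ and
  $\xi\in\RM^k$, and $\EE(1,\xi)\leq F(\xi)$ for all $\xi\in\LL$.
\end{prop}

\begin{proof}
  When $\varepsilon(g,\cdot)$ is replaced by $\varepsilon_\infty$, the
  large bracket in~\eqref{equ:model} becomes
  \begin{equation}
    \label{equ:bracket}
    \dist(s\xi,\LL)^2+\frac{7k}4(s-1)^2 .
  \end{equation}
  The second assertion follows from this and~\eqref{equ:landau1}.

  For the first one, the positivity of $\varepsilon$
  and~\eqref{equ:kappa} give
  \[
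  \EE(s,\xi)\geq f_0+\kappa^2\bigl(\varepsilon(g,0)+s^2-s\kappa\bigr).
  \]
  If $s\geq\kappa$, this is at least $f_0$. The same is true if
  $s\leq1/\kappa$, because then
  $s\kappa\leq\min(1,g/C_*^2)\leq\varepsilon(g,0)$.

  Suppose finally that $1/\kappa\leq s\leq\kappa$. Then
  $1+\abs{s\xi_i}\leq\kappa^2$ and $g^{1/2}\geq2\kappa^9$.
  By~\eqref{equ:landau1}, replacing $\varepsilon$ by
  $\varepsilon_\infty$ changes $\EE$ by at most
  \[
  \kappa^2\cdot2k\cdot\frac{C_*\kappa^6}{2\kappa^9}
  =\frac{kC_*}{\kappa}\leq\frac14 .
  \]
  Put $\rho=\dist(s\xi,\LL)$ and $\sigma=\abs{s-1}$, so that
  $\dist(\xi,\LL)\leq\rho+\sigma\abs{\xi}$.
  Using~\eqref{equ:bracket}, then~\eqref{equ:lipschitz}
  and~\eqref{equ:kappa}, we obtain
  \begin{align*}
    \EE(s,\xi)&\geq\kappa^2(\rho^2+\sigma^2)+F(\xi)
    -\sigma\abs{F(\xi)-f_0}-\tfrac14\\
    &\geq f_*+\kappa^2(\rho^2+\sigma^2)-\tfrac\kappa2(\rho+\sigma)
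    -\tfrac14\ \geq\ f_*-\tfrac38 .\qedhere
  \end{align*}
\end{proof}

\subsection{Reduction to degree four}

We introduce one real variable $z_\alpha$ for each $\alpha\in\NM^k$
with $\abs{\alpha}\leq22\delta$, and write $z=(z_\alpha)\in\RM^r$. To a
polynomial $P=\sum P_\alpha\xi^\alpha$ of degree at most $22\delta$ we
associate the linear form $P[z]=\sum P_\alpha z_\alpha$. At a point of
the Veronese cone
\begin{equation}
  \label{equ:veronese}
  z_\alpha=z_0\,\xi^\alpha,\qquad z_0\neq0,\quad\xi\in\RM^k,
\end{equation}
we have $P[z]=z_0P(\xi)$. These points are zeros of the quadratic map
$q$ with components
\[
q_{\alpha,i}(z)=z_0z_{\alpha+1_i}-z_\alpha z_{1_i},\qquad
\abs{\alpha}<22\delta,\quad1\leq i\leq k,
\]
where $1_i$ is the $i$-th basis vector of $\NM^k$.

Let $T_0,\dots,T_k$ be copies of the operator $T$ acting on independent
variables $w_0,\dots,w_k\in\CM$. Put
\begin{gather*}
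  M=(\kappa^{11})[z],\qquad\Omega=(\kappa^{10})[z],\qquad
  b_i=z_0\,(\kappa\xi_i)[z],\\
  G=F-f_0-\kappa^2\Bigl(\sum\xi_i+\frac{7k}2\Bigr),
\end{gather*}
and define, on $\mathscr{S}(\RM^{2k+2})$,
\[
K(z)=\sum_{i=1}^kT_i(M,\Omega,b_i)+k\,T_0(M,\Omega,0)
+\frac{7k}4\bigl(z_0\,\kappa[z]\bigr)^2+z_0\,G[z]+f_0 .
\]
As a polynomial in $z$, $w$ and the derivatives in $w$, this operator
is even and of degree $4$. By~\eqref{equ:scaling}, at the
point~\eqref{equ:veronese} we have
\begin{equation}
  \label{equ:oncone}
  E(K(z))=\EE(z_0^2,\xi).
\end{equation}
All the terms of $K(z)$ except the last two are non-negative, so that
for every $z\in\RM^r$
\begin{equation}
  \label{equ:rough}
  K(z)\geq f_0+z_0\,G[z]\geq f_0-C_0\abs{z_0}\abs{z}.
\end{equation}

We need two lemmas. The first one extends the lower bound to a thin
neighbourhood of the cone.

\begin{lemm}
  \label{lemm:stability}
  There are a constant $C_1$ and an integer $m\geq1$, the latter
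  depending only on $k$ and $\delta$, such that
  \[
  \abs{q(z)}\leq C_1^{-1}(1+\abs{z})^{-m}\quad\Longrightarrow\quad
  K(z)\geq f_*-1 .
  \]
\end{lemm}

\begin{proof}
  Call a quantity \emph{tame} if it is bounded by $C(1+\abs{z})^c$,
  with an exponent $c$ depending only on $k$ and $\delta$. If
  $C_0\abs{z_0}\abs{z}\leq1$ the result follows from~\eqref{equ:rough}.
  So we may assume that $1/z_0$ is tame, and then so are the numbers
  $\xi_i=z_{1_i}/z_0$. Let $z'$ be the point~\eqref{equ:veronese}
  defined by $z_0$ and $\xi$. From
  \[
  z_{\alpha+1_i}-z'_{\alpha+1_i}=\xi_i(z_\alpha-z'_\alpha)
  +q_{\alpha,i}(z)/z_0
  \]
  we see by induction that $\abs{z-z'}$ is at most a tame multiple of
  $\abs{q(z)}$. Since $\abs{M(z')}\geq\abs{z_0}$, we may choose $C_1$ and
  $m$ so that $\abs{z-z'}\leq1$ and $\abs{M(z)}\geq\abs{z_0}/2$.

  Let $\psi$ be a unit Schwartz function. We may assume that
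  $\pscal{\psi}{K(z)\psi}\leq f_0$. The expectation of each $T_i$ is then
  at most $C_0\abs{z}^2$. The potential term of $T_i$ shows that
  $\abs{w_i}^2\psi$, and hence $w_i\psi$, have tame norms. As $1/M$ is
  tame, the term $B^*B$ shows the same for
  $\partial\psi/\partial\bar w_i$.

  For this fixed $\psi$, the function
  $\zeta\mapsto\pscal{\psi}{K(\zeta)\psi}$ is a polynomial of degree at
  most $4$. Its coefficients are fixed linear combinations of scalar
  products of $\psi$ and the vectors just considered, so they are
  tame. Its values at $z$ and $z'$ therefore differ by at most a tame
  multiple of $\abs{q(z)}$. After increasing $C_1$ and $m$ this
  difference is at most $1/2$, and we conclude by~\eqref{equ:oncone}
  and proposition~\ref{prop:model}.
\end{proof}

The obvious penalty $\abs{q(z)}^2$ is too weak to confine $z$ to this
neighbourhood. The second lemma replaces it by an arbitrarily small
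power of $\abs{q}$, without raising the degree.

\begin{lemm}
  \label{lemm:penalty}
  For every integer $p\geq1$ there are a homogeneous quartic polynomial
  $\Psi(z,v)\geq0$ on $\RM^r\times\RM^{r+p+2}$, with rational
  coefficients, and a constant $C_2$ such that
  \begin{enumerate}
  \item if $q(z)=0$, then $\inf_v\Psi(z,v)=0$;
  \item if $\abs{z}=1$, $\eta>0$ and $\Psi(z,v)\leq\eta^2$, then
    $\abs{q(z)}\leq C_2\,\eta^{p+1}$.
  \end{enumerate}
\end{lemm}

\begin{proof}
  Let $q(\cdot,\cdot)$ be the symmetric bilinear map with
  $q(z,z)=q(z)$. With $v=(\tau,\lambda_0,\dots,\lambda_p,Z)$,
  $Z\in\RM^r$, we set
  \begin{multline*}
    \Psi=(\lambda_0^2-\abs{z}^2)^2+(\tau\lambda_0)^2
    +\sum_{j=0}^{p-1}(\tau\lambda_{j+1}-\lambda_0\lambda_j)^2\\
    +\abs{\lambda_pz-\lambda_0Z}^2+\abs{q(z,Z)}^2 .
  \end{multline*}
  The first point is clear for $z=0$, and otherwise we may assume
  $\abs{z}=1$ by homogeneity. The choice $\lambda_j=\tau^{-j}$,
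  $Z=\lambda_pz$ gives $\Psi=\tau^2$, and we let $\tau\to0$.

  For the second point we may assume $\eta\leq1/8$, since $q$ is
  bounded on the unit sphere. Then $3/4\leq\abs{\lambda_0}\leq2$ and
  $\abs{\tau}\leq2\eta$. If $\abs{\lambda_j}\geq1/2$, we have
  \[
  2\eta\abs{\lambda_{j+1}}\geq\abs{\tau\lambda_{j+1}}\geq
  \tfrac34\abs{\lambda_j}-\tfrac18\geq\tfrac12\abs{\lambda_j}.
  \]
  By induction $\abs{\lambda_p}\geq\frac12(4\eta)^{-p}$. It remains to
  observe that
  \[
  \lambda_p\,q(z)=q(z,\lambda_pz-\lambda_0Z)+\lambda_0\,q(z,Z)
  \]
  has norm at most $C\eta$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo:quartic}]
  We apply lemma~\ref{lemm:penalty} with $p=m+1$ and let
  \[
  H=K(z)+C_3\Psi(z,v)
  \]
  act on Schwartz functions of $(w,z,v)$, with $C_3$ to be chosen. This
  is an even Hamiltonian of degree $4$, and the number of variables
  depends only on $k$ and $\delta$.

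  Since $H$ contains no derivative in $(z,v)$, it suffices to prove the
  lower bound for each fixed $(z,v)$. If $C_0\abs{z}^2\leq1$, or if
  $C_3\Psi\geq C_0\abs{z}^2$, it follows from~\eqref{equ:rough}. In the
  remaining case we apply lemma~\ref{lemm:penalty} to $(z,v)/\abs{z}$,
  with $\eta^2=C_0/(C_3\abs{z}^2)$. This gives
  \[
  \abs{q(z)}\leq C_2\,(C_0/C_3)^{(m+2)/2}\abs{z}^{-m}.
  \]
  As $1+\abs{z}\leq(1+\sqrt{C_0})\abs{z}$, the hypothesis of
  lemma~\ref{lemm:stability} holds when $C_3$ is large enough. Hence
  $H\geq f_*-1$.

  Now let $\xi\in\LL$ and $z=(\xi^\alpha)$. Then $q(z)=0$, and
  $E(K(z))\leq F(\xi)$ by proposition~\ref{prop:model}. Choose $v$ with
  $\Psi(z,v)$ small. Testing $H$ on the product of an approximate
  minimiser of $K(z)$ and a function concentrated near $(z,v)$, we get
  $E(H)\leq F(\xi)$.
\end{proof}

\section{Conservation of the particle number}
\label{sec:number}

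The Hamiltonian of theorem~\ref{theo:quartic} creates and annihilates
particles. In this section we let a condensate supply them. The
following statement holds for any even quartic Hamiltonian.

\begin{theo}
  \label{theo:number}
  From an even Hamiltonian $H$ of degree at most $4$ on $d$ modes, one
  can compute a two-body Hamiltonian $\hat H$ on $2d+2$ modes, with
  constant term $h_0\geq1$, such that
  \[
  E_N(\hat H)\geq E(H)\quad\text{for all }N\in\NM,\qquad
  \lim_{N\to\infty}E_N(\hat H)=E(H).
  \]
\end{theo}

We denote the annihilation operators of the new system by $a_j,b_j$
($1\leq j\leq d$), $a_0$ and $e$. Let $\mathscr{F}=L^2(\RM^{2d})$ be the
Fock space of the first $2d$ modes, and introduce the Bogoliubov
transformation
\[
c_j=\tfrac14(5a_j-3b_j^*),\qquad\gamma_j=\tfrac14(5b_j-3a_j^*),
\]
whose inverse is $a_j=\frac14(5c_j+3\gamma_j^*)$,
$b_j=\frac14(5\gamma_j+3c_j^*)$. It is induced by a linear change of
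variables in $\RM^{2d}$. Let $H(c)$ be the operator $H$ written in the
modes $c_j$. Then $H(c)\geq E(H)$ on the Schwartz space, and $E(H)$ is
the infimum of $\pscal{\varphi}{H(c)\varphi}$ over the unit Schwartz
vectors $\varphi$ annihilated by all the $\gamma_j$.

\begin{lemm}
  \label{lemm:lift}
  One can compute a two-body Hamiltonian $Q$ in the modes $a_j,b_j$
  $(1\leq j\leq d)$, and polynomials $P_j$ of degree at most $3$ in
  these modes, such that
  \[
  Q=H(c)+\sum_j(P_j^*\gamma_j+\gamma_j^*P_j).
  \]
\end{lemm}

\begin{proof}
  By moving the $\gamma_j^*$ to the left and the $\gamma_j$ to the right,
  we can write any polynomial $X$ as
  $\pi(X)+\sum(U_j\gamma_j+\gamma_j^*U'_j)$, where $\pi(X)$ involves only
  $c$ and $c^*$, and $U_j,U'_j$ have smaller degree than $X$. The map
  $\pi$ is linear, commutes with adjoints and preserves parity. On terms
  of top degree it is the substitution
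  \[
  a_j\mapsto\tfrac54c_j,\quad b_j\mapsto\tfrac34c_j^*,\quad
  a_j^*\mapsto\tfrac54c_j^*,\quad b_j^*\mapsto\tfrac34c_j .
  \]
  Thus each of $c_j$ and $c_j^*$ is obtained both from an annihilation
  and from a creation operator. Consequently a monomial of degree $2l$
  in $c,c^*$ is, up to even terms of lower degree, the image of a
  multiple of a product of $l$ creation and $l$ annihilation operators.
  Treating $l=2,1,0$ in turn, we find $X$ of the
  form~\eqref{equ:twobody} with $\pi(X)=H(c)$. We take $Q=(X+X^*)/2$ and
  $P_j=(U_j^*+U'_j)/2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo:number}]
  Let $\NN=1+\sum_{j=1}^d(a_j^*a_j+b_j^*b_j)$ and $n_e=e^*e$. The
  quadratic operators
  \[
  D_j=\tfrac14(5a_0^*b_j-3a_j^*a_0)-\tfrac52\,e^*b_j,\qquad
  S=a_0^*e-\NN
  \]
  conserve the total number of particles. We set
  \[
  V=\sum_jD_j^*D_j+S^*S+\NN n_e,\qquad\hat H=Q+C_4V .
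  \]
  The vacuum expectation of $V$ is $1$, so the constant term of $\hat H$
  is at least $1$ when $C_4$ is large.

  \paragraph{1. ---} Let $\nu=N+1$. As in~\cite{HP,LNSS}, we forget the
  occupation number of the mode $a_0$ and identify $\HH_N$ with the
  subspace $\{\NN+n_e\leq\nu\}$ of $\mathscr{F}\otimes\ell^2(\NM)$. With
  $u=(\nu-\NN-n_e)_+^{1/2}$, the operators $a_0^*b_j$, $a_j^*a_0$ and
  $a_0^*e$ become $ub_j$, $a_j^*u$ and $ue$. Hence
  \begin{equation}
    \label{equ:DS}
    D_j=\sqrt\nu\,\gamma_j-\tfrac52\,e^*b_j-R_j,\qquad S=ue-\NN,
  \end{equation}
  where $R_j=\frac54(\sqrt\nu-u)b_j-\frac34a_j^*(\sqrt\nu-u)$. These
  formulas make sense on all Schwartz vectors. Since
  $0\leq\sqrt\nu-u\leq(\NN+n_e)/\sqrt\nu$, we have
  \begin{equation}
    \label{equ:R}
    \norm{R_j\psi}\leq2\nu^{-1/2}\norm{(\NN+n_e)\NN^{1/2}\psi}.
  \end{equation}

  \paragraph{2. ---} We prove the lower bound. Let $\psi\in\HH_N$ be a
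  unit vector and $\omega=\pscal{\psi}{V\psi}^{1/2}$. The norms of
  $D_j\psi$, $S\psi$ and $\NN^{1/2}e\psi$ are at most $\omega$. On $\HH_N$
  the operators $\NN$, $n_e$ and $u^2$ are bounded by $\nu$. Applying
  $\NN^{1/2}$ to the identity $\NN\psi=ue\psi-S\psi$, we get the first of
  the inequalities
  \begin{equation}
    \label{equ:moments}
    \norm{\NN^{3/2}\psi}\leq2\sqrt\nu\,\omega,\qquad
    \norm{n_e\NN^{1/2}\psi}\leq\sqrt\nu\,\omega,
  \end{equation}
  and the second one follows from $n_e^2\leq\nu n_e$.
  By~\eqref{equ:R}, $\norm{R_j\psi}\leq6\omega$.

  The polynomials $P_j$ and $P_j^*b_j$ have degrees at most $3$ and $4$.
  Therefore
  \[
  \norm{P_j\psi}+\norm{\NN^{-1/2}P_j^*b_j\psi}\leq
  C\norm{\NN^{3/2}\psi}\leq2C\sqrt\nu\,\omega,
  \]
  with $C$ independent of $N$. We now express $\gamma_j$ by means
  of~\eqref{equ:DS}. As $e$ commutes with $P_j$,
  \begin{align*}
    \sqrt\nu\,\abs{\pscal{P_j\psi}{\gamma_j\psi}}
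    &\leq\norm{P_j\psi}\,\norm{(D_j+R_j)\psi}
    +\tfrac52\abs{\pscal{\NN^{1/2}e\psi}{\NN^{-1/2}P_j^*b_j\psi}}\\
    &\leq14\,C\sqrt\nu\,\omega^2 .
  \end{align*}
  Lemma~\ref{lemm:lift} then gives
  $\pscal{\psi}{Q\psi}\geq E(H)-28\,dC\omega^2$. If $C_4\geq28\,dC$, we
  conclude that $E_N(\hat H)\geq E(H)$ for all $N$.

  \paragraph{3. ---} For the upper bound, let $\varphi\in\mathscr{F}$ be
  a unit Schwartz vector with $\gamma_j\varphi=0$ for all $j$, and put
  \[
  \Phi=\varphi\otimes|0\rangle+\nu^{-1/2}\NN\varphi\otimes|1\rangle,
  \]
  where $|0\rangle,|1\rangle$ are the first two eigenvectors of $n_e$.
  As $\nu\to\infty$, the vectors $\NN^{1/2}e\Phi$ and
  \[
  S\Phi=(\nu^{-1/2}u-1)\NN\varphi\otimes|0\rangle
  -\nu^{-1/2}\NN^2\varphi\otimes|1\rangle
  \]
  are $O(\nu^{-1/2})$. Moreover $[\gamma_j,\NN]=\frac52b_j-\gamma_j$, so
  that $\gamma_j\NN\varphi=\frac52b_j\varphi$ and
  \[
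  D_j\Phi=(\gamma_j\NN\varphi-\tfrac52b_j\varphi)\otimes|1\rangle
  +O(\nu^{-1/2})=O(\nu^{-1/2}).
  \]
  This cancellation is the reason for the term $e^*b_j$ in $D_j$.

  The orthogonal projection $\psi$ of $\Phi$ on $\HH_N$ differs from
  $\Phi$ by $O(\nu^{-\infty})$ in every Schwartz seminorm, so it
  satisfies the same estimates. Thus $\norm{\psi}\to1$,
  $\pscal{\psi}{V\psi}\to0$ and
  \[
  \pscal{\psi}{Q\psi}\to\pscal{\varphi}{Q\varphi}
  =\pscal{\varphi}{H(c)\varphi}.
  \]
  Taking the infimum over $\varphi$ gives
  $\limsup E_N(\hat H)\leq E(H)$.
\end{proof}

Theorems~\ref{theo:quartic} and~\ref{theo:number} together yield the
universality statement.

\begin{theo}
  \label{theo:main}
  From $f\in\QM[\xi_1,\dots,\xi_k]$ of degree at most $\delta$ one can
  compute a two-body Hamiltonian $H_f$, with constant term $h_0\geq1$
  and with a number of modes depending only on $k$ and $\delta$, such
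  that
  \[
  \inf_{\NM^k}f-1\ \leq\ E(H_f)=\lim_{N\to\infty}E_N(H_f)\ \leq\
  \inf_{\NM^k}f .
  \]
\end{theo}

\section{Undecidable problems}
\label{sec:undecidable}

Let $(\RR_n)_{n\in\NM}$ be the standard enumeration of the recursively
enumerable subsets of $\NM$. The set $\{n;\ \RR_n\neq\emptyset\}$ is
$\Sigma^0_1$-complete, that is, equivalent to the halting problem, and
the set $\{n;\ \RR_n\text{ is finite}\}$ is
$\Sigma^0_2$-complete~\cite{soare}. By the theorem of Davis, Putnam,
Robinson and Matiyasevich~\cite{matiyasevich}, there is a single
polynomial $U\in\ZM[n,\xi_1,\dots,\xi_k]$ such that, for
$n,\xi_1\in\NM$,
\[
\xi_1\in\RR_n\quad\Longleftrightarrow\quad
\exists\,\xi_2,\dots,\xi_k\in\NM,\quad U(n,\xi)=0 .
\]
We fix $U$, and let $d$ be the number of modes given by
theorem~\ref{theo:main} for this $k$ and $\delta=2\deg U+1$.

\subsection{Lower bounds and the ground state energy}

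\begin{theo}
  \label{theo:bounded}
  Consider the two-body Hamiltonians on $d$ modes.
  \begin{enumerate}
  \item The set of those which are bounded from below is
    $\Sigma^0_2$-complete. In particular neither this set nor its
    complement is recursively enumerable.
  \item No algorithm distinguishes between $E(H)\in[0,1]$ and
    $E(H)\geq3$, under the promise that one of the two holds.
  \end{enumerate}
\end{theo}

\begin{proof}
  A two-body Hamiltonian is bounded from below if and only if there is
  an integer $C$ with $E_N(H)\geq-C$ for all $N$. For given $C$ and $N$
  this inequality is decidable, so the set is $\Sigma^0_2$. On $\NM^k$
  the polynomial
  \[
  f(\xi)=\xi_1\bigl(U(n,\xi)^2-1\bigr)
  \]
  equals $-\xi_1$ at the zeros of $U(n,\cdot)$ and is non-negative
  elsewhere. By theorem~\ref{theo:main}, $H_f$ is bounded from below if
  and only if $\RR_n$ is finite.

  For the second point take $f=3U(n,\cdot)^2$ and $H=H_f+1$. Then
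  $E(H)\in[0,1]$ if $\RR_n\neq\emptyset$, and $E(H)\geq3$ otherwise.
\end{proof}

\begin{rema}
  \label{rema:sharp}
  The degree cannot be lowered. The expectation of $H$ in coherent
  states is its Wick symbol, a real polynomial of the same degree, so
  a Hamiltonian of degree $1$ or $3$ is never bounded from below. In
  degree $2$ the Wick and anti-Wick symbols differ by a constant, and
  $H$ is bounded from below if and only if they are. The same two
  symbols show that a two-body Hamiltonian satisfies the weaker bound
  $E_N\geq-C(N+1)$ for some $C$ if and only if its quartic symbol is
  non-negative, and this is decidable.
\end{rema}

\begin{rema}
  The numbers $\min_{l\leq N}E_l(H)$ are computable and decrease to
  $E(H)$. It follows from the second point that no algorithm produces
  \emph{lower} bounds converging to $E(H)$ for every non-negative
  two-body Hamiltonian. That sums of squares can fail to do so in the
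  Weyl algebra was known~\cite{navascues}; we see that no other
  effective scheme of certificates can succeed, already in degree $4$.
\end{rema}

\subsection{The spectral gap on the complete graph}

Let $\mathfrak{h}$ be a finite dimensional Hilbert space. An
\emph{interaction} is a pair of Hermitian matrices $h^{(1)}$ on
$\mathfrak{h}$ and $h^{(2)}$ on $\mathfrak{h}\otimes\mathfrak{h}$, with
entries in $\QM(i)$, such that $h^{(2)}$ commutes with the exchange of
the two factors. It defines the permutation invariant operators
$\mathbf{H}_N$ of~\eqref{equ:complete} on $\mathfrak{h}^{\otimes N}$.

\begin{theo}
  \label{theo:gap}
  Let $\mathfrak{h}=\mathfrak{h}_0\oplus\mathfrak{h}_1$, with
  $\mathfrak{h}_0=\CM^2$ and $\mathfrak{h}_1=\CM^d\otimes\CM^4$. From
  $n\in\NM$ one can compute an interaction on $\mathfrak{h}$ with the
  following properties.
  \begin{enumerate}
  \item If $\RR_n=\emptyset$, then for every $N\geq1$ the ground state
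    of $\mathbf{H}_N$ is unique and belongs to
    $\mathfrak{h}_0^{\otimes N}$, and the spectral gap is at least $1$.
  \item If $\RR_n\neq\emptyset$ and $\eta>0$, then for all large $N$ the
    ground states of $\mathbf{H}_N$ belong to
    $\mathfrak{h}_1^{\otimes N}$, and the spectrum is $\eta$-dense in
    $[\lambda_N,\lambda_N+1]$, where $\lambda_N$ is the smallest
    eigenvalue.
  \end{enumerate}
  Hence it is undecidable whether $(\mathbf{H}_N)$ is gapped or gapless.
\end{theo}

The sites are now distinguishable, so we first have to control the
states which are not symmetric. Let $H$ be a two-body Hamiltonian on
$d$ modes. There is an interaction $(k^{(1)},k^{(2)})$ on $\CM^d$ such
that, for every $m$, the operator
$\mathbf{K}_m=\sum k^{(1)}_i+\sum_{i<j}k^{(2)}_{ij}$ coincides with
$H-h_0$ on the space $\HH_m\subset(\CM^d)^{\otimes m}$ of symmetric
tensors. Let $X_{ij}$ exchange the sites $i$ and $j$, and put
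$\mathbf{J}_m=\sum_{i<j}(1-X_{ij})$.

We use two standard facts on the irreducible representation of the
symmetric group $\mathfrak{S}_m$ attached to a partition
$\mu$~\cite{FH}. It contains a non-zero vector fixed by
$\mathfrak{S}_{\mu_1}$. The sum of all transpositions acts on it as the
sum of the contents of the boxes of $\mu$, which is at most
$\sum\mu_i(\mu_i-1)/2\leq m(\mu_1-1)/2$. On the isotypic component of
$\mu$, the operator $\mathbf{J}_m$ is therefore a scalar with
\begin{equation}
  \label{equ:J}
  \mathbf{J}_m\geq m(m-\mu_1)/2 .
\end{equation}

\begin{lemm}
  \label{lemm:ferro}
  If $C_5\geq2(\norm{k^{(1)}}+\norm{k^{(2)}})$, the smallest eigenvalue
  of $\mathbf{A}_m=\mathbf{K}_m+C_5\mathbf{J}_m$ lies between
  $E(H)-h_0$ and $E_m(H)-h_0$.
\end{lemm}

\begin{proof}
  The upper bound holds because $\mathbf{J}_m$ vanishes on $\HH_m$. The
  lowest eigenspace of $\mathbf{A}_m$ is invariant under
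  $\mathfrak{S}_m$. So it contains a unit vector $\psi$ of some type
  $\mu$ which is symmetric in the first $l=\mu_1$ sites. The terms of
  $\mathbf{K}_m$ involving only these sites have expectation at least
  $E_l(H)-h_0\geq E(H)-h_0$. The sum of the other terms has norm at most
  $m(m-l)(\norm{k^{(1)}}+\norm{k^{(2)}})$, and this is compensated
  by~\eqref{equ:J}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo:gap}]
  As in~\cite{CPW}, we add a gapless system to the one whose energy is
  undecidable, and let the sum compete with a gapped system.

  Let $H=H_f$ with $f=3U(n,\cdot)^2-1$. Then $E(H)\geq1$ if
  $\RR_n=\emptyset$, and $E(H)\in[-2,-1]$ otherwise. Let
  $\mathbf{A}_m$ be given by lemma~\ref{lemm:ferro}. On $\CM^4$ consider
  \[
  \beta=\begin{pmatrix}0&0\\0&1\end{pmatrix}\oplus
  \begin{pmatrix}1&1\\1&-1\end{pmatrix},
  \]
  whose eigenvalues are $0$, $1$ and $\pm\sqrt2$, and put
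  $\mathbf{B}_m=\sum_{i\leq m}\beta_i$. On $(\CM^2)^{\otimes m}$ let
  $\mathbf{n}$ count the sites in the second basis state, and put
  \[
  \mathbf{G}_m=h_0(\mathbf{n}^2-2\mathbf{n})+\mathbf{J}_m .
  \]
  For $m\geq1$ the only ground state of $\mathbf{G}_m$ is the symmetric
  tensor with $\mathbf{n}=1$, and its energy is $-h_0$. The gap is at
  least $1$, by~\eqref{equ:J} and because $h_0\geq1$.

  Decompose $\mathfrak{h}^{\otimes N}$ according to the set of sites
  which are in $\mathfrak{h}_1$. On a summand where this set has $m$
  elements we define
  \[
  \mathbf{H}_N=\mathbf{A}_m+\mathbf{B}_m^2+\mathbf{G}_{N-m}
  +(h_0+3)\,m(N-m),
  \]
  the first three terms acting on the factors $\CM^d$, $\CM^4$ and
  $\CM^2$ respectively. Each of the four terms is a sum of identical
  one-site terms and identical pair terms which do not depend on $N$.
  Thus $\mathbf{H}_N$ is of the form~\eqref{equ:complete}.

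  If $0<m<N$, we have
  $\mathbf{H}_N\geq(-2-h_0)-h_0+(h_0+3)=1-h_0$. If $m=0$, the smallest
  eigenvalue $-h_0$ is simple and the next one is at least $1-h_0$. It
  remains to consider $m=N$.

  When $\RR_n=\emptyset$, lemma~\ref{lemm:ferro} gives
  $\mathbf{A}_N\geq1-h_0$, which proves the first point. When
  $\RR_n\neq\emptyset$, we have $E_N(H)<0$ for all large $N$, so the
  smallest eigenvalue of $\mathbf{A}_N$ is less than $-h_0$. Since
  $\mathbf{B}_N$ has a non-trivial kernel, this eigenvalue is
  $\lambda_N$, and the ground states are in
  $\mathfrak{h}_1^{\otimes N}$. The spectrum contains all the numbers
  \[
  \lambda_N+(p-p'\sqrt2)^2,\qquad p,p'\in\NM,\quad p+p'\leq N,
  \]
  and the second point follows from the density of $\NM-\sqrt2\,\NM$ in
  $\RM$.
\end{proof}

\begin{rema}
  The interaction is independent of $N$, but its norm depends on $n$.
  If $\mathbf{H}_N$ is divided by $N$, as is customary in mean-field
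  theory, the gap in the first case is only bounded below by $1/N$,
  and we make no claim about gaps of order one in that normalisation.
  The ground states, however, do not depend on the normalisation. The
  limit of the fraction of sites in $\mathfrak{h}_1$ is an order
  parameter which equals $0$ or $1$ and cannot be computed from the
  interaction. For lattice systems, compare~\cite{BCW}.
\end{rema}

\end{document}
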